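\documentclass[aps,prb,amsmath,amssymb]{revtex4}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\title{MINIMUM CONDUCTANCE OF THE TRANSITION BETWEEN TWO INSULATORS\\
IN A 2D ELECTRON GAS WITH SPIN--ORBIT INTERACTION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The flow diagram of a two-dimensional gas of noninteracting electrons with
spin--orbit interaction is supplemented with a second coordinate, which
distinguishes the ordinary insulator from the quantum spin Hall insulator. An
exact inequality between this coordinate and the conductance is derived. It
follows that on any path between the two insulators that preserves
time-reversal symmetry, the conductance of a coherent sample reaches
$2e^2/\pi h$. This holds for every sample size and every realization of
disorder. No spin component has to be conserved, and no scaling hypothesis is
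used. The constant cannot be increased.
\end{abstract}
\maketitle

\noindent CONTENT

\vspace{2mm}\noindent
{\bf 1. Introduction}

1.1. What is known about the two insulators.\\
{\bf 2. Conductance of a coherent sample}

2.1. Sample and contacts. 2.2. Time reversal and the index of an insulator.\\
{\bf 3. Flow diagram for a gas with spin--orbit interaction}\\
{\bf 4. Determinant in the plane of cell coordinates}

4.1. Definition. 4.2. Gauge transformations. 4.3. Upper bound.
4.4. Square root.\\
{\bf 5. Second coordinate of the flow diagram}

5.1. Construction. 5.2. Forbidden region. 5.3. Values in the insulators.
5.4. Passage between the insulators.\\
{\bf 6. Transition with the lowest conductance}\\
{\bf 7. Conclusion}

\section{1. Introduction}

A flow diagram shows which phases an electron gas can have and how they adjoin
each other. It seldom provides numbers. Perturbation theory works at large
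conductance, whereas transitions occur at a conductance of the order of
$e^2/h$, and that part of the diagram is usually drawn by interpolation.

Gantmakher and Dolgopolov \cite{GD} showed how much of the physics of
localization can be read from such diagrams. Their diagram for a 2D gas with
spin--orbit interaction (Section 5.2 of \cite{GD}) rests on the scaling
hypothesis \cite{AALR} and on antilocalization \cite{HLN}. It has a single
insulating end, and its intermediate part has no fixed scale. Transitions
between two states with vanishing longitudinal conductivity appear there only
for Hall liquids, where $\sigma_{xy}$ supplies a second coordinate.

Here we obtain an exact result for the intermediate part of the spin--orbit
diagram. Since $\sigma_{xy}=0$, a second coordinate must first be constructed.
It then turns out that the diagram contains a forbidden region, which separates
two different insulators and has the height $2e^2/\pi h$.

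We first define the conductance and state the results. We then derive them and
show that the height is exact.

\vspace{4mm}{\bf 1.1. What is known about the two insulators}

A 2D insulator with time-reversal symmetry carries an index ${\cal I}=0$ or 1
\cite{KM,BHZ}. Numerical studies indicate that with disorder, the two
insulators are separated by a metal \cite{Obuse,EM}. Fu and Kane \cite{FK}
described this by a two-parameter flow in the sigma model, with the sign of a
vortex fugacity labeling the insulators. The index can also be expressed through
a scattering matrix \cite{FHA}.

The rigorous results on the transition are qualitative. The index is defined,
and stays constant, as long as the states at the Fermi level are localized
\cite{SB,KK,BSS}. Localization must therefore fail somewhere between the
insulators, but this says nothing about how well the system conducts there. The
recently announced proof of pure point spectrum in the 2D Anderson model
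\cite{OAI} concerns electrons without spin--orbit interaction.

Two kinds of numbers are available. Topological bounds exist for the quantum
metric, and hence for frequency integrals of the conductivity, inside an
insulating phase \cite{OF,YHB}. Also, a Dirac cone has the conductivity
$e^2/\pi h$ \cite{Fradkin,LFSG}, so that a clean transition with two cones has
$2e^2/\pi h$. We prove that no disorder, spin mixing, or choice of contacts in
the geometry of Section 2 can bring the peak below this value. We know of no
earlier sharp bound on the dc conductance at this transition.

The tools are borrowed. Sections 4.2 and 4.3 contain the chiral anomaly
\cite{PW,Quillen} and an inequality of diamagnetic type \cite{BFS,Don}; we prove
both in the normalization that we need. A square root of the Wess--Zumino
amplitude was related to ${\cal I}$ in \cite{CDFG}. The new step is to combine
these tools with the boundary form of the Schwarz lemma, which turns them into an
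inequality for the conductance.

\section{2. Conductance of a coherent sample}

{\bf 2.1. Sample and contacts}

We take a square piece of a lattice, of size $L$, with $N$ one-electron states,
spin included. The potential, the hopping amplitudes, and the spin--orbit
interaction in it are arbitrary. We repeat this piece periodically and number
the cells by $n\in{\mathbb Z}^2$. Equivalently, we close it into a torus with
boundary phases $k=(k_1,k_2)$. The Hamiltonian $H(k)$ is an $N\times N$ matrix
whose entries are trigonometric polynomials. Energy is counted from the Fermi
level, and the temperature is zero.

Each cell has one reservoir \cite{Butt}, attached to any set of its states. The
contact adds a term $-i\Gamma$ to the Hamiltonian, where $\Gamma\geqslant0$ is a
constant matrix. The Green function and the unitary scattering matrix are
\begin{equation}\label{S}
 G(k)=[i\Gamma-H(k)]^{-1},\qquad S(k)=1-2i\,\Gamma^{1/2}G(k)\,\Gamma^{1/2}.
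\end{equation}
We assume that $G$ exists for all $k$, i.e., that no state at the Fermi level is
decoupled from the contacts. This is automatic for $\Gamma>0$. For $\Gamma=0$,
it means that the Fermi level lies in a gap; we then speak of a closed
insulator.

For smooth periodic matrix functions, we write
\[
 B(k)=\sum_lB_le^{il\cdot k},\qquad
 \av{B}=\int\frac{d^2k}{(2\pi)^2}\Tr B(k),\qquad \|B\|^2=\av{B^\dagger B}.
\]
The transmission coefficient between two reservoirs separated by $l$ is
$\Tr S_l^\dagger S_l$. Let the reservoir potentials vary linearly with $n$. The
Landauer formula gives the conductance per square, averaged over the two
directions, in units of $e^2/h$:
\begin{equation}\label{y}
 y=\frac14\sum_l|l|^2\Tr S_l^\dagger S_l
  =\sum_{j=1,2}\av{v_jWv_jW},\qquad v_j=\partial_jH,\quad W=G\Gamma G^\dagger .
\end{equation}
Here $\partial_j=\partial/\partial k_j$. The second expression is the Kubo
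formula. It follows from the first because $\partial_jG=Gv_jG$ and
$G\Gamma G^\dagger=G^\dagger\Gamma G$, and it shows that $y$ is continuous in $H$
and $\Gamma$. For a cell of one site and a scalar $\Gamma$, it is the usual
conductivity of a multiband model with a constant relaxation time.

\vspace{4mm}{\bf 2.2. Time reversal and the index of an insulator}

Let $J$ be the real matrix $i\sigma_y$ acting on spin. We define the dual
function by
\begin{equation}\label{dual}
 B^\sharp(k)=J\,B(-k)^TJ^{-1}.
\end{equation}
In real space, this is transposition followed by conjugation with $J$. The
operation is linear, commutes with Hermitian conjugation, and reverses the order
of factors. Time-reversal symmetry means that $H^\sharp=H$ and
$\Gamma^\sharp=\Gamma$; it is assumed everywhere below.

Let $Q(k)$ be the projector onto the occupied states of a closed insulator. We
use the following known description of its index \cite{Roy,DNG}. There are
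smooth, mutually orthogonal projectors $Q_1$ and $Q_2=Q_1^\sharp$ with
$Q=Q_1+Q_2$. Their Chern numbers are opposite, and
\begin{equation}\label{index}
 {\cal I}={\rm Ch}(Q_2)\bmod2,\qquad
 {\rm Ch}(Q_2)=-2\pi i\,\av{Q_2[\partial_1Q_2,\partial_2Q_2]}.
\end{equation}
The projectors $Q_1$ and $Q_2$ need not commute with $H$.

\section{3. Flow diagram for a gas with spin--orbit interaction}

Let a control parameter $x\in[0,1]$ change $H$ and $\Gamma$ continuously, with
the hopping range kept bounded and $G$ existing for all $x$. It can be the Fermi
energy, the strength of disorder, or any combination of parameters that respects
time reversal.

\vspace{2mm}{\bf Theorem 1.} \emph{If $x=0$ and $x=1$ correspond to closed
insulators with different indices, then
\begin{equation}\label{main}
 \max_x\,y(x)\geqslant\frac2\pi .
\end{equation}
The constant $2/\pi$ cannot be replaced by a larger one.}

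\vspace{2mm}
The path may consist of three stages: the contacts are attached, the control
parameter is swept, and the contacts are removed. If $y<2/\pi$ during the first
and last stages, as one expects for a sample much larger than the localization
length, the peak (\ref{main}) lies within the sweep.

Theorem 1 follows from a statement about the whole diagram.

\vspace{2mm}{\bf Theorem 2.} \emph{There is a continuous real function
$q(H,\Gamma)$, defined for all $H$ and all $\Gamma>0$, such that
$|q|\leqslant1$ and
\begin{equation}\label{region}
 y\geqslant\frac2\pi\,\frac{1-q^2}{1+q^2}.
\end{equation}
For a closed insulator, $q(H,\varepsilon)\to(-1)^{\cal I}$ as
$\varepsilon\to+0$.}

\begin{figure}[h]
\setlength{\unitlength}{1pt}
\begin{picture}(270,115)(-135,-24)
\put(-125,0){\vector(1,0){255}}\put(122,5){$q$}
\put(0,60){\vector(0,1){28}}\put(5,83){$y$}
\qbezier(-100,0)(-75,16)(-50,36)\qbezier(-50,36)(-19,60)(0,60)
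\qbezier(100,0)(75,16)(50,36)\qbezier(50,36)(19,60)(0,60)
\put(-100,0){\circle*{4}}\put(100,0){\circle*{4}}
\put(5,64){$2/\pi$}\put(-20,20){forbidden}
\put(-107,-11){$-1$}\put(98,-11){$1$}
\put(-112,-22){${\cal I}=1$}\put(88,-22){${\cal I}=0$}
\end{picture}
\caption{The $(q,y)$ plane (schematic). No sample has its image point below the
curve (\ref{region}). The dots are the two insulators.}\label{fig}
\end{figure}

Thus $q$ plays the role that $\sigma_{xy}$ plays for Hall liquids
(Fig.~\ref{fig}). We make two remarks.

First, the restriction (\ref{region}) does not depend on what moves the image
point. It may be the size $L$, the level broadening $\Gamma$, or a control
parameter. The existence of a closed flow equation is not required.

Second, $q\ne0$ whenever $y<2/\pi$. The sign of $q$ therefore extends the index
to every open sample of sufficiently low conductance, whether or not it has a
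gap. (If $\Gamma$ has a kernel, one takes the sign at $\Gamma+\varepsilon$ for
small $\varepsilon$.) By the last assertion of Theorem 1, no continuous
extension exists up to a higher conductance.

The idea of the derivation is as follows. The coordinates of an electron before
and after scattering are two unitarily equivalent operators. We interpolate
between them with a complex parameter and take the determinant. This gives an
entire function with a Gaussian bound, whose exponent is proportional to $y$. If
$y$ is small, the function cannot vanish or be negative at the midpoint. Its
square root there, which exists owing to Kramers degeneracy, then has a definite
sign.

\section{4. Determinant in the plane of cell coordinates}

{\bf 4.1. Definition}

Up to the end of Section 4.3, the matrix size $N$ is arbitrary and time reversal
is not used. A smooth matrix function $A(k)$, not necessarily Hermitian, acts in
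$\ell^2({\mathbb Z}^2;{\mathbb C}^N)$ with the kernel $A_{n-n'}$. Let $Z$ be
multiplication by the complex coordinate of a cell,
\[
 Z_n=(n_1+\tfrac12)+i(n_2+\tfrac12).
\]
We put $\lambda_l=l_1+il_2$, $D=-i(\partial_1+i\partial_2)$, and
$\bar D=-i(\partial_1-i\partial_2)$. These derivatives multiply $B_l$ by
$\lambda_l$ and $\bar\lambda_l$, respectively, and $[Z,B]=DB$.

We denote Schatten norms by $\|\cdot\|_p$. The operator $K=Z^{-1}A$ has
$\|K\|_3<\infty$, so that
\[
 {\det}_3(1+K)=\det\bigl[(1+K)e^{-K+K^2/2}\bigr]
\]
is defined. We recall its properties \cite[Ch.~9]{Simon}. It is holomorphic and
continuous in the norm $\|\cdot\|_3$, depends only on the nonzero eigenvalues of
$K$, and vanishes exactly when $1+K$ is not invertible. Elsewhere, its
logarithmic variation is $\Tr\{[(1+K)^{-1}-1+K]\delta K\}$. We define
\begin{equation}\label{f}
 f(A)={\det}_3(1+Z^{-1}A)\,e^{-b(A,A)/2},\qquad
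 b(A,B)=-\pi\sum_{l\ne0}\frac{\bar\lambda_l}{\lambda_l}\Tr A_{-l}B_l .
\end{equation}
The form $b$ is symmetric. The function $f$ is continuous in the uniform norm,
entire on complex lines, and zero exactly when $M=Z+A$ has a kernel.

The factor containing $b$ restores the second-order term removed in $\det_3$. To
see this, we take a smooth radial function $\chi$ that equals 1 in the unit disk
and 0 outside the disk of radius 2, and put $\chi_n=\chi(Z_n/R)$. The same letter
denotes multiplication by $\chi_n$. The basic lattice sum is
\begin{equation}\label{sum}
 s_R(l)=\sum_n\frac{\chi_n-\chi_{n+l}}{Z_n}\ \longrightarrow\
 -\int\frac{\lambda_l\,\partial_w\chi+\bar\lambda_l\,\partial_{\bar w}\chi}{w}
 \,d^2w=\pi\bar\lambda_l\qquad(R\to\infty).
\end{equation}
Indeed, Taylor expansion of the numerator gives a Riemann sum. The first integral
vanishes by rotational symmetry, and the second follows from
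$\partial_{\bar w}(1/w)=\pi\delta(w)$. The numerator is $O(|l|/R)$ and is
supported in $|Z_n|\leqslant2R+|l|$. Hence $s_R(l)=O(|l|+|l|^2)$ uniformly in
$R\geqslant1$, and the limit may be taken inside sums of rapidly decreasing
Fourier coefficients.

The set of the $Z_n$ is invariant under multiplication by $i$, so that
$\sum\chi_n/Z_n=\sum\chi_n/Z_n^2=0$. For $l\ne0$, partial fractions give
$\sum_n\chi_n/(Z_nZ_{n+l})=s_R(-l)/\lambda_l$. Therefore
\[
 \Tr\chi Z^{-1}B=0,\qquad \Tr\chi Z^{-1}AZ^{-1}B\to b(A,B).
\]
Inserting $\chi$ into the variation of $\det_3$, we find for invertible $M$
\begin{equation}\label{var}
 \delta\ln f=\lim_{R\to\infty}\Tr\bigl(\chi M^{-1}\delta A\bigr).
\end{equation}

\vspace{2mm}{\bf 4.2. Gauge transformations}

For a smooth invertible $V(k)$, we have $V^{-1}MV=Z+A^V$, where
$A^V=V^{-1}AV+V^{-1}DV$. Along a path of such transformations,
$\delta A=[M,X]=DX+[A,X]$ with $X=V^{-1}\delta V$. We show that for invertible
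$M$,
\begin{equation}\label{anomaly}
 \delta\ln f=\pi\av{A\,\bar DX}.
\end{equation}

The operator $M\chi$ has finite rank and equals $\chi M+[A,\chi]$. Cyclicity of
the trace gives
\[
 \Tr\bigl(\chi M^{-1}[M,X]\bigr)=\Tr\chi X-\Tr M\chi M^{-1}X
 =-\Tr[A,\chi]M^{-1}X .
\]
Here $M^{-1}$ may be replaced by $Z^{-1}$. Indeed,
$M^{-1}-Z^{-1}=-Z^{-1}A(1+K)^{-1}Z^{-1}$, so by the H\"older inequality the error
is at most a constant times $\|[A,\chi]Z^{-1}\|_{3/2}\|Z^{-1}\|_3$. The sequence
$(\chi_n-\chi_{n+l})/Z_n$ has $\ell^{3/2}$ norm $O(|l|R^{-1}(R+|l|)^{1/3})$.
Summing over $l$ with the coefficients $A_l$, we see that the error is
$O(R^{-2/3})$. The remaining trace is
\[
 -\sum_ls_R(l)\Tr A_lX_{-l}\ \longrightarrow\
 -\pi\av{(\bar DA)X}=\pi\av{A\,\bar DX},
\]
which proves (\ref{anomaly}).

If $V$ is unitary, then $X^\dagger=-X$, $(DX)^\dagger=\bar DX$, and
$\av{A^\dagger[A,X]}$ is purely imaginary. Hence
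$\delta\|A\|^2=2\re\av{A\,\bar DX}$. It follows that
\begin{equation}\label{Phi}
 \Phi(A)=|f(A)|\,e^{-\pi\|A\|^2/2}
\end{equation}
\emph{is invariant under unitary $V$ homotopic to the identity.} This includes
the case $f(A)=0$, since conjugation preserves the existence of a kernel. Because
$SU(N)$ is 2-connected, $V$ is homotopic to the identity exactly when $\det V$
has zero winding along both cycles of the torus.

We also need the change of the phase of $f$ along one closed path. Let $Q_2$ be a
smooth projector, $c$ a scalar constant with $f(c)\ne0$, and $A=c^V$ with
$V=1+(e^{i\beta}-1)Q_2$, $0\leqslant\beta\leqslant2\pi$. Then $X=iQ_2\,d\beta$.
The constant $c$ drops out of (\ref{anomaly}), and the mean of $V^{-1}DV$ over
$\beta$ is $(2Q_2-1)DQ_2$. Using $\Tr(2Q_2-1)(\partial_jQ_2)^2=0$, we obtain
\begin{equation}\label{loop}
 \oint d\ln f=2\pi^2i\,\av{(2Q_2-1)(DQ_2)(\bar DQ_2)}
 =-4\pi^2\av{Q_2[\partial_1Q_2,\partial_2Q_2]}=-2\pi i\,{\rm Ch}(Q_2).
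\end{equation}

\vspace{2mm}{\bf 4.3. Upper bound}

We now show that \emph{there is a complex number $c_*$ such that, for every $N$
and every $A$,}
\begin{equation}\label{max}
 \Phi(A)\leqslant\Phi(c_*1_N),\qquad\Phi(c_*1_N)>0 .
\end{equation}
We proceed from scalar constants to scalar functions and then to matrices. Let
$\Phi_1$ denote $\Phi$ for $N=1$.

For constants, $\Phi_1(-c)=\Phi_1(c)$, because the set of the $Z_n$ is symmetric.
We apply the transformation ${\rm diag}(e^{il\cdot k},e^{-il\cdot k})$, which has
unit determinant, to the matrix ${\rm diag}(c,-c)$. This gives
$\Phi_1(c+\lambda_l)^2=\Phi_1(c)^2$. Thus $\Phi_1$ is periodic and continuous. We
choose $c_*$ to be a point of its maximum; then
$\Phi_1(c_*)\geqslant\Phi_1(0)=1$.

A scalar function can be written as $a=c+D\varphi$, with $c$ constant and
$\varphi$ smooth and complex. It is the transform of $c$ by $e^\varphi$.
Integrating (\ref{anomaly}) along $e^{s\varphi}$, we get
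$f(a)=f(c)\exp[\frac\pi2\av{(D\varphi)(\bar D\varphi)}]$. (If $f(c)=0$, both
sides vanish.) Since $\|\bar D\varphi\|=\|D\varphi\|$ and
$\|a\|^2=|c|^2+\|D\varphi\|^2$, it follows that
$\Phi_1(a)\leqslant\Phi_1(c)\leqslant\Phi_1(c_*)$.

In the matrix case, we may assume that $f(A)\ne0$. In the $k$ representation,
$M=D+\frac{1+i}2+A$ is a Cauchy--Riemann operator. It defines a holomorphic
vector bundle of degree zero on the torus, and this bundle has no nonzero
holomorphic sections. By the Riemann--Roch theorem, a summand of positive degree
would have one. All indecomposable summands therefore have degree zero. By
Atiyah's theorem \cite[Theorem 5]{Atiyah}, an indecomposable bundle of degree
zero on a torus is a successive extension of a line bundle of degree zero. Our
bundle thus has a complete flag of holomorphic subbundles whose quotients have
degree zero.

These quotients are trivial as smooth bundles. We can therefore choose a smooth
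orthonormal frame adapted to the flag, i.e., a unitary $V$ for which $A^V$ is
upper triangular. Multiplying one column by a suitable $e^{il\cdot k}$, we remove
the winding of $\det V$. Let $a_j$ be the diagonal entries of $A^V$. Both factors
in (\ref{f}) split into products over $j$, while the off-diagonal entries only
increase the norm. Hence
\[
 \Phi(A)=\Phi(A^V)\leqslant\prod_j\Phi_1(a_j)\leqslant\Phi_1(c_*)^N
 =\Phi(c_*1_N),
\]
which is (\ref{max}). Below, we write $c_*$ for $c_*1_N$.

\vspace{4mm}{\bf 4.4. Square root}

We return to even $N$ and to the operation (\ref{dual}), under which
$Z^\sharp=Z$. The operators $Z^{-1}A^\sharp=(AZ^{-1})^\sharp$ and $Z^{-1}A$ have
the same nonzero eigenvalues with the same multiplicities. Also,
$b(A^\sharp,A^\sharp)=b(A,A)$. Therefore
\begin{equation}\label{even}
 f(A^\sharp)=f(A).
\end{equation}

On self-dual functions $C=C^\sharp$, \emph{there is a continuous function $P(C)$
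with $P(C)^2=f(C)$.} To construct it, we restrict $Z$ and $C$ to the cells with
$|Z_n|\leqslant R$. For any complex $s$, the finite matrix $(Z+sC)J$ is
antisymmetric. Hence $\det(1+sZ^{-1}C)$ is the square of a ratio of Pfaffians.
The remaining factors in (\ref{f}) are exponentials of polynomials in $s$. The
truncated operators converge in the norm $\|\cdot\|_3$, so $f(sC)$ is a locally
uniform limit of squares of entire functions that equal 1 at $s=0$.

By Montel's theorem, $f(sC)$ is itself the square of an entire function of $s$
with this normalization. That function is unique, and we define $P(C)$ to be its
value at $s=1$. If $C_j\to C$ uniformly, the normalized roots of $f(sC_j)$ are
locally bounded, and their only possible limit is the normalized root of $f(sC)$.
Thus $P$ is continuous.

\section{5. Second coordinate of the flow diagram}

{\bf 5.1. Construction}

For $\Gamma>0$, we put $h=\Gamma^{-1/2}H\Gamma^{-1/2}$. Then $S=(h+i)/(h-i)$, and
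the scattering matrix has the smooth unitary square root
\begin{equation}\label{U}
 U=(h+i)(1+h^2)^{-1/2},\qquad U^2=S,\qquad U^\sharp=U .
\end{equation}
Replacing $h$ by $sh$, $0\leqslant s\leqslant1$, connects $U$ to a constant. We
define two periodic matrix functions by
\begin{equation}\label{CD}
 C=c_*+\tfrac12\bigl(U^{-1}ZU+UZU^{-1}\bigr)-Z,\qquad
 \Delta=U^{-1}ZU-UZU^{-1}.
\end{equation}
They have the following properties:
\begin{equation}\label{props}
 C^\sharp=C,\qquad\Delta^\sharp=-\Delta,\qquad
 C+\tfrac12\Delta=c_*^{\,U},\qquad\|\Delta\|^2=4y .
\end{equation}
The last one holds because $\Delta=U(S^{-1}DS)U^{-1}$, and $\|DS\|^2=4y$ by
(\ref{y}).

By the invariance of $\Phi$, the quantity $f(c_*^{\,U})$ never vanishes. It is
continuous on the linear space of Hermitian self-dual functions $h$, with the
$C^1$ topology. It therefore has a unique continuous square root there that
equals $P(c_*)$ at $h=0$. With this root, we define
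\begin{equation}\label{q}
 p=\frac{P(C)}{\sqrt{f(c_*^{\,U})}},\qquad q=\re p .
\end{equation}
Both are continuous functions of $H$ and $\Gamma>0$.

\vspace{4mm}{\bf 5.2. Forbidden region}

We consider the entire function
\[
 F(w)=\frac{f(C+w\Delta)}{f(C+\Delta/2)} .
\]
It satisfies $F(\frac12)=1$ and $F(0)=p^2$, and it is even by (\ref{even}) and
(\ref{props}). Duality preserves the scalar product, so $C$ and $\Delta$ are
orthogonal, and $\|C+w\Delta\|^2=\|C\|^2+4y|w|^2$. The function $\Phi$ takes its
maximum value (\ref{max}) at $C+\Delta/2$. Hence
\begin{equation}\label{gauss}
 |F(w)|\leqslant\exp\bigl[2\pi y\bigl(|w|^2-\tfrac14\bigr)\bigr].
\end{equation}

Since $F$ is even, $g(u)=F(\sqrt u/2)$ is also entire. With $d=\pi y/2$, we have
\[
 |g(u)|\leqslant e^{d(|u|-1)},\qquad g(1)=1,\qquad g(0)=p^2 .
\]
Thus $|g|\leqslant1$ in the unit disk, and in particular $|p|\leqslant1$. The
bound is attained at $u=1$, so the gradient of $\ln|g|-d|u|$ vanishes there. This
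means that $g'(1)=d$.

The Schwarz--Pick lemma at the points 0 and $r<1$ reads
\[
 \bigl|1-\overline{g(0)}\,g(r)\bigr|^2\leqslant
 \bigl(1-|g(0)|^2\bigr)\frac{1-|g(r)|^2}{1-r^2}.
\]
In the limit $r\to1$, it becomes Julia's inequality,
\begin{equation}\label{Julia}
 |1-p^2|^2\leqslant d\,\bigl(1-|p|^4\bigr).
\end{equation}
Let $t=\re p^2$. Then (\ref{Julia}) gives $(1-t)^2\leqslant d(1-t^2)$, whence
$t\geqslant(1-d)/(1+d)$. Because $q^2\geqslant t$, we obtain
$d\geqslant(1-q^2)/(1+q^2)$. This is (\ref{region}).

\vspace{4mm}{\bf 5.3. Values in the insulators}

Let $H$ be a closed insulator, and let $\Gamma=\varepsilon\to0$. Then $U$
converges, with its derivatives, to $V_0=1-2Q$. Since $V_0=V_0^{-1}$, we have
$C\to c_*^{\,V_0}$. It remains to compare the two square roots in (\ref{q}). For
a path $V$ of unitary functions, let $\Lambda$ denote the increment of
$\ln f(c_*^{\,V})$ along it. It is unchanged by deformations of the path with
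fixed ends, and by multiplication of $V$ by a $k$-independent phase.

The root in the denominator is continued along the path
\[
 (H\cos\alpha+i\sin\alpha)(H^2\cos^2\alpha+\sin^2\alpha)^{-1/2},
\]
with $\alpha$ decreasing from $\pi/2$ to 0. We deform $H$ linearly into $1-2Q$.
It stays invertible, and the ends of the path do not move. Up to a scalar phase,
the path becomes $V(\theta,\theta)$, $0\leqslant\theta\leqslant\pi$, where
\[
 V(\theta_1,\theta_2)=1-Q+e^{i\theta_1}Q_1+e^{i\theta_2}Q_2 .
\]
Let its increment be $\Lambda_1$. The denominator tends to
$P(c_*)e^{\Lambda_1/2}$.

For the numerator, we use the path $V(\theta,-\theta)$, which has the same ends.
Let its increment be $\Lambda_2$. On this path $V^\sharp=V^{-1}$, so that
$c_*^{\,V}$ is self-dual. Hence $P(c_*^{\,V})$ is a continuous square root of the
nonvanishing function $f(c_*^{\,V})$, and the numerator tends to
$P(c_*)e^{\Lambda_2/2}$.

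On the torus of the angles $(\theta_1,\theta_2)$, the two paths differ by one
turn in $\theta_2$. By (\ref{loop}), $\Lambda_1-\Lambda_2=-2\pi i\,{\rm Ch}(Q_2)$.
Therefore
\begin{equation}\label{sign}
 p\to e^{(\Lambda_2-\Lambda_1)/2}=(-1)^{{\rm Ch}(Q_2)}=(-1)^{\cal I}.
\end{equation}
This completes the proof of Theorem 2.

\vspace{4mm}{\bf 5.4. Passage between the insulators}

On the path of Theorem 1, we replace $\Gamma$ by $\Gamma+\varepsilon$. Then $q$
is defined and continuous for all $x$. For small $\varepsilon$, it has opposite
signs at the two ends by (\ref{sign}). Hence it vanishes at some $x$, and there
the conductance is at least $2/\pi$ by (\ref{region}).

The original Green function is bounded on the compact set of $(x,k)$. By
(\ref{y}), the modified conductance therefore tends to $y(x)$ uniformly as
$\varepsilon\to0$. This proves (\ref{main}).

\section{6. Transition with the lowest conductance}

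It remains to show that the constant is exact. We take the four-band model of
\cite{BHZ}, with one site per cell:
\[
 H={\rm diag}\bigl(h_0(k),\,h_0(-k)^T\bigr),\qquad
 h_0={\bf d}\cdot\boldsymbol\sigma,\qquad
 {\bf d}=(\sin k_1,\ \sin k_2,\ m+u_1+u_2),
\]
where $u_j=1-\cos k_j$. The occupied band of $h_0$ has Chern number 0 for $m>0$
and $\pm1$ for $-2<m<0$. Thus the index changes at $m=0$.

For $\Gamma=\eta$, we have $W=\eta/({\bf d}^2+\eta^2)$ and
$\Tr v_j^2=4|\partial_j{\bf d}|^2=4$. Formula (\ref{y}) becomes
\begin{equation}\label{BHZ}
 y=\frac{2\eta^2}{\pi^2}\int\frac{d^2k}{({\bf d}^2+\eta^2)^2},\qquad
 {\bf d}^2=m^2+2(1+m)(u_1+u_2)+2u_1u_2 .
\end{equation}

We fix $0<\delta<1$. At $m=\delta$, we raise $\Gamma$ from 0 to $\eta$. We then
lower $m$ to $-\delta$ and return $\Gamma$ to 0. During the first and last
stages, $y\leqslant8\eta^2/\delta^4$. During the sweep,
${\bf d}^2\geqslant2(1-\delta)(u_1+u_2)$. The right-hand side vanishes only at
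$k=0$, where it behaves as $(1-\delta)|k|^2$. Hence
\[
 \limsup_{\eta\to0}\ \max\,y\leqslant
 \frac{2\eta^2}{\pi^2}\int_{{\mathbb R}^2}
 \frac{d^2k}{[(1-\delta)|k|^2+\eta^2]^2}=\frac2{\pi(1-\delta)} .
\]
Since $\delta$ is arbitrary, the constant in (\ref{main}) cannot be increased,
and Theorem 1 is proved.

The example conserves a spin component, but this is inessential. At fixed $\eta$
and $\delta$, a sufficiently weak Rashba term changes neither the indices at the
ends nor, beyond any prescribed accuracy, the conductance along the path.

\section{7. Conclusion}

The low-conductance part of the flow diagram of a 2D gas with spin--orbit
interaction splits into two sheets, labeled by the sign of $q$. They can meet
only at $y\geqslant2/\pi$, i.e., at a conductance of at least
\[
 \frac{2e^2}{\pi h}=\frac{e^2}{\pi^2\hbar}.
\]
This number does not depend on the sample size, on the disorder, or on the
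contacts. It applies whether the transition is direct or passes through a metal.
Any scaling description of these samples has to respect it at every $L$.

The limits of the result should be kept in mind. It concerns noninteracting
electrons and a coherent sample, repeated periodically with one reservoir per
cell. It holds for each realization of disorder separately. Different
realizations have their peaks at different $x$, so no bound on the mean
conductance at a fixed $x$ follows. Samples with several independent reservoirs
in a cell are not covered. We have not proved that the intermediate metal exists,
and $2/\pi$ should not be identified with the critical conductance of the
metal--insulator transition. Finally, the height of the forbidden region is
exact, but we do not claim that the curve (\ref{region}) is optimal for
$0<|q|<1$.

\end{document}
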